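\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\cC{\mathcal{C}}
\def\cU{\mathcal{U}}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Topological complexity of wedge and connected sum]{Counterexamples to the formula for topological complexity of wedge and connected sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The topological complexity of a wedge $X\vee Y$ is at least $\max\{\TC X,\TC Y,\cat(X\times Y)\}$, and equality has been expected in general. We show that equality fails by an arbitrarily large amount, even if $\cat(X\times Y)$ is replaced with $\cat X+\cat Y$. The same happens for connected sums of closed manifolds. Our smallest example is the wedge of a $7$-dimensional complex and the $2$-torus. We also prove general upper bounds, which show that the excess in our examples has the largest possible order in terms of $\cat Y$.
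\end{abstract}

\maketitle

\section{Introduction}

A \emph{motion planning algorithm} on a subset $U\subset X\times X$ is a continuous choice of a path in $X$ from $p$ to $p'$ for every $(p,p')\in U$. The \emph{topological complexity} $\TC X$, introduced by Farber~\cite{Fa03}, is the minimal $k$ for which $X\times X$ is a union of $k+1$ open sets carrying such algorithms. The \emph{category} $\cat u$ of a map $u$ is the minimal $k$ for which the domain is a union of $k+1$ open sets on which $u$ is null-homotopic, and $\cat X=\cat(\id_X)$. Below, complexes are finite and connected, and manifolds are smooth and connected.

The category of a wedge is the maximum of the categories of the summands. For topological complexity the expected answer is
\begin{equation}\label{eq:formula}
\TC(X\vee Y)=\max\{\TC X,\ \TC Y,\ \cat(X\times Y)\},
\end{equation}
since $(X\vee Y)^2$ is the union of $X\times X$, $Y\times Y$, $X\times Y$ and $Y\times X$. Dranishnikov~\cite[Theorem 3.6]{Dr14} proved that the right hand side is a lower bound. Dranishnikov and Sadykov~\cite{DS2} established \eqref{eq:formula} for aspherical complexes, and for all complexes whose dimensions are small compared with the right hand side. The weaker upper bound
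\begin{equation}\label{eq:farber}
\TC(X\vee Y)\le\max\{\TC X,\ \TC Y,\ \cat X+\cat Y\}
\end{equation}
is stated in Farber's survey~\cite[Theorem 19.1]{Fa06}, and \eqref{eq:formula} is asserted in general in the preprint~\cite{Za}. The difficulty is that the four products meet along copies of $X$ and $Y$, where the algorithms have to agree. We show that this difficulty is real: both \eqref{eq:formula} and \eqref{eq:farber} are false.

\begin{theorem}\label{th:1}
For every $r\ge1$ there is a finite complex $X$ such that, for the torus $Y=T^{4r-2}$,
\[
\TC(X\vee Y)\ge\max\{\TC X,\ \TC Y,\ \cat X+\cat Y\}+r.
\]
\end{theorem}

For $r=1$ the complex $X$ is obtained by attaching $U(2)\times T^3$ to $SO(3)\times S^1$ along the projection $U(2)\to SO(3)$. In this case
\[
\cat X=5,\qquad \TC X=7,\qquad \TC(X\vee T^2)=8.
\]

In \cite{DS1} Dranishnikov and Sadykov studied the topological complexity of a connected sum by comparing it with that of the wedge. They suggested that $\TC(M_1\#M_2)\le\TC(M_1\vee M_2)$, and proved this for $s$-connected orientable $n$-manifolds with $\TC M_i\ge(n+2)/(s+1)$. Together with \eqref{eq:formula}, this would bound $\TC(M_1\#M_2)$ by the same maximum. There is no such bound, even up to an additive constant.

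\begin{theorem}\label{th:2}
For every $r\ge1$ there are closed orientable manifolds $M_1$ and $M_2$ of the same dimension, with $\cat M_2\le 4r+7$, such that
\[
\TC(M_1\#M_2)\ge\max\{\TC M_1,\ \TC M_2,\ \cat M_1+\cat M_2\}+r.
\]
The same inequality holds for $M_1\vee M_2$.
\end{theorem}

The next theorem gives upper bounds which need no assumptions on connectivity or complexity.

\begin{theorem}\label{th:3}
For all complexes $X$ and $Y$,
\[
\TC(X\vee Y)\le\max\{\TC X,\TC Y\}+\min\{\cat X,\cat Y\}.
\]
For all closed manifolds $M_1$ and $M_2$ of dimension $n\ge4$,
\[
\TC(M_1\#M_2)\le\TC(M_1\vee M_2)+2.
\]
\end{theorem}

Thus the error in \eqref{eq:formula} is never greater than $\cat Y$, and by Theorem~\ref{th:1} it can be greater than $\frac14\cat Y$.

The idea behind Theorem~\ref{th:1} is as follows. Motion planning algorithms for $X$ restrict on $X\times\{*\}$ to a categorical covering of $X$. We construct $X$ so that algorithms with few domains and coverings with few sets exist for different reasons. A secondary cohomology class then shows that the former cannot be matched with the latter.

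\subsubsection*{Organization of the paper} Section~\ref{s:cochains} contains the criterion that gives our lower bound. In section~\ref{s:prelim} we prepare the building blocks of $X$. Sections~\ref{s:1}, \ref{s:2} and \ref{s:3} are devoted to Theorems~\ref{th:1}, \ref{th:2} and \ref{th:3}. In section~\ref{s:ex} we work out the smallest example and deduce that the dimension condition for \eqref{eq:formula} is sharp.

\section{Filtered cochains}\label{s:cochains}

All cochains and cohomology groups have coefficients in $\Z_2$. We use a cochain version of the filtration that underlies Ginsburg's spectral sequence~\cite{Gi} and the weights of cohomology classes~\cite{CLOT}, \cite{FG}.

Let $u\colon B\to\Gamma$ be a map to a path connected pointed space. Let $E_j$ be the space of tuples $(b,\gamma_0,\dots,\gamma_j)$, where each $\gamma_i$ is a path from $u(b)$ to the base point. Put
\[
\cC(u)=\bigoplus_{i,j\ge0}C^i(E_j),\qquad F^k=F^k\cC(u)=\bigoplus_{i\ge 0,\ j\ge k}C^i(E_j),
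\]
where $C^i(E_j)$ is the group of singular cochains, placed in degree $i+j$. The differential $d$ is the sum of the singular coboundary and of the pull-backs along the maps $E_{j+1}\to E_j$ that omit one path. To multiply cochains on $E_j$ and $E_l$, we pull them back to $E_{j+l}$ using the first $j+1$ and the last $l+1$ paths, and take the cup product. This makes $\cC(u)$ an associative differential graded algebra with $dF^k\subset F^k$ and $F^kF^l\subset F^{k+l}$. It has the following properties.

\smallskip
(C1) \emph{The map $C^*(B)\to\cC(u)$ induces an isomorphism of cohomology rings.} Indeed, the set $L$ of lifts to $E_0$ of a singular simplex of $B$ is nonempty, and the set of its lifts to $E_j$ is $L^{j+1}$. Hence the rows $0\to C^i(B)\to C^i(E_0)\to C^i(E_1)\to\cdots$ are exact.

(C2) \emph{A map $B'\to B$ and a pointed map $\Gamma'\to\Gamma$ that commute with $u'$ and $u$ induce a homomorphism $\cC(u)\to\cC(u')$ of filtered differential algebras.} If $u'$ is the restriction of $u$ to a subspace, this homomorphism is onto.

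(C3) \emph{An element $e\in\cC(\id_\Gamma)$ of positive degree with $de\in F^1$ can be moved into $F^1$ by adding a coboundary.} Indeed, $\cC(\id_\Gamma)/F^1$ is the cochain complex of a contractible space. Consequently, a class in $H^*(B)$ divisible by a product of $\nu$ classes from $u^*H^{>0}(\Gamma)$ is represented by a cocycle in $F^\nu\cC(u)$.
\smallskip

Suppose that $\cat u\le k$. Choose an open covering $U_0,\dots,U_k$ of $B$ and a section of $E_0\to B$ over each $U_i$. The sections give maps $U_{i_0}\cap\dots\cap U_{i_j}\to E_j$, and hence a homomorphism of differential algebras
\[
\sigma\colon\cC(u)\longrightarrow\bigoplus_{j}\ \bigoplus_{i_0<\dots<i_j}C^*(U_{i_0}\cap\dots\cap U_{i_j}).
\]
The target is the Mayer--Vietoris double complex, whose cohomology is $H^*(B)$. Since there are only $k+1$ sets, $\sigma(F^{k+1})=0$. Therefore every $\zeta\in\cC(u)$ with $d\zeta\in F^{k+1}$ determines a class
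\[
[\zeta]_\sigma=[\sigma(\zeta)]\in H^*(B).
\]
This class is additive and multiplicative in $\zeta$, and it commutes with restriction to subspaces of $B$. If $\zeta$ is a cocycle, then $[\zeta]_\sigma$ is its class under (C1). In general it depends on the covering and on the sections.

Now let $W$ be a complex, and let $L_1,L_2$ be closed pointed manifolds with top classes $\omega_i\in H^*(L_i)$. Consider a map
\[
u\colon W\times(L_1\vee L_2)\to\Gamma.
\]
Denote its restrictions to $W\times\{*\}$, $W\times L_1$ and $W\times L_2$ by $u_0,u_1,u_2$. Assume that $1\times\omega_i$ is represented by a cocycle $w_i\in F^{\nu_i}\cC(u_i)$. We call $\zeta\in\cC(u_0)$ \emph{$k$-negligible} if, for $i=1$ or for $i=2$, it is the restriction of a cochain
\[
\tilde\zeta\in F^{k+1-\nu_i}\cC(u_i)\qquad\text{with}\qquad d\tilde\zeta\in F^{k+1}\cC(u_i).
\]

\begin{lemma}\label{l:criterion}
If a sum of $k$-negligible cochains is a cocycle representing a nonzero class in $H^*(W)$, then $\cat u>k$.
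\end{lemma}
\begin{proof}
Suppose that $\cat u\le k$. Choose a covering and sections for $u$, and restrict them to the three subspaces. For $\zeta$ and $\tilde\zeta$ as above, the K\"unneth formula gives
\[
[\zeta]_\sigma\times\omega_i=[\tilde\zeta]_\sigma\cup(1\times\omega_i)=[\tilde\zeta w_i]_\sigma
\]
in $H^*(W\times L_i)$. The last class is zero because $\tilde\zeta w_i\in F^{k+1}$. Thus $[\zeta]_\sigma=0$ for every $k$-negligible $\zeta$, and so for every sum of such cochains. This contradicts the hypothesis.
\end{proof}

\section{Preliminary results}\label{s:prelim}

We use freely the product inequality for $\cat$, the monotonicity of $\TC$ under homotopy domination~\cite{Fa03}, and the equality $\TC=\cat$ for connected Lie groups~\cite{Fa04}. The first lemma is a pointwise form of the usual proof of the product inequality; compare~\cite{Fa03}.

\begin{lemma}\label{l:cover}
Let $\cU_1,\dots,\cU_p$ be finite open coverings of a metrizable space $B$, and let $\mu_j(b)$ be the number of members of $\cU_j$ containing $b$. Suppose that $\sum_j(\mu_j(b)-1)\le k$ for all $b$. Then $B$ is covered by $k+1$ open sets, each of which is a disjoint union of open sets contained in intersections $U_1\cap\dots\cap U_p$ with $U_j\in\cU_j$.
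\end{lemma}
\begin{proof}
For $\alpha=(U_1,\dots,U_p)$ choose a continuous function $\phi_\alpha\ge0$ which is positive exactly on $U_1\cap\dots\cap U_p$. Let $I=I_1\times\dots\times I_p$, where the $I_j\subset\cU_j$ are nonempty. Let $O_I$ be the open set where $\phi_\alpha>0$ for all $\alpha\in I$, and $\phi_\alpha>\phi_\beta$ for all $\alpha\in I$, $\beta\notin I$. If $O_I$ meets $O_{I'}$, then one of $I,I'$ contains the other. Hence the sets $O_I$ with a fixed value of $\sum_j(|I_j|-1)$ are disjoint. A point $b$ lies in $O_I$ for $I=\{\alpha\mid\phi_\alpha(b)>0\}$, and for this $I$ the value is at most $k$.
\end{proof}

\begin{lemma}\label{l:torus}
There are an open neighborhood $O$ of $1\in T^m$ and $m+1$ motion planning algorithms on open sets covering $T^m\times T^m$ such that the path $\gamma$ assigned to $(t,t')$ has the following properties:
\begin{enumerate}
\item[(a)] $\gamma$ is constant on $[0,\frac12]$ if $t=1$, and on $[\frac12,1]$ if $t'=1$;
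\item[(b)] $\gamma(\frac12)=1$ if $t\in O$ or $t'\in O$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with any $m+1$ algorithms whose open domains cover $T^m\times T^m$. If one of them is defined at $(1,1)$, multiply all its paths pointwise by the inverse of the loop assigned to $(1,1)$. That loop then becomes constant.

For $(t,t')\ne(1,1)$ cut the path at the time $|t|/(|t|+|t'|)$, where $|t|$ is the distance from $t$ to $1$. Rescale the two pieces to $[0,\frac12]$ and $[\frac12,1]$. The result is continuous at $(1,1)$ as well, because nearby paths are uniformly close to the constant one. This gives (a).

Choose a homotopy $h_s$ of $T^m$, fixing $1$, from the identity to a map $h_1$ that sends a neighborhood $O$ of $1$ to $1$. Assign to $(t,t')$ the track of $t$, then the path of $(h_1t,h_1t')$, then the reversed track of $t'$, each in one third of the time. Now both (a) and (b) hold.
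\end{proof}

Let $q\ge2$ be a power of $2$, and let $S^{2q-3}\subset\C^{q-1}$ be the unit sphere. We put
\[
c=3q-3,\qquad G=SU(q)/\{\pm1\},\qquad A=(SU(q)\times S^{2q-3})/\{\pm1\},
\]
where $-1$ acts on both factors. The projection $f\colon A\to G$ is the sphere bundle of a real vector bundle of rank $2q-2$. Let $x\in H^1(G)$ be the class of the double covering. The class $f^*x$ is also induced by the other projection $A\to\R P^{2q-3}$, so $f^*x^{2q-2}=0$.

The following facts about $G$ are known.

\begin{proposition}\label{p:G}
We have $\cat G\le c$ and $x^{2q}=0$. The top class of $G$ is $\omega_G=x^{2q-1}y$, where $y$ is a product of $q-2$ classes of positive degree.
\end{proposition}
\begin{proof}
Iwase, Mimura and Nishimoto~\cite{IMN} proved that $\cat PU(q)\le3(q-1)$. The same bound holds for the covering space $G$ of $PU(q)$.

Consider the spectral sequence of $SU(q)\to G\to\R P^\infty$. The generators $y_3,y_5,\dots,y_{2q-1}$ of $H^*(SU(q))$ transgress to the Chern classes of $q$ copies of the complexified canonical line bundle. Modulo $2$ the total Chern class is $(1+x^2)^q=1+x^{2q}$. Hence $E_\infty=\Z_2[x]/(x^{2q})\otimes\Lambda(y_3,\dots,y_{2q-3})$, which gives the remaining claims.
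\end{proof}

\begin{proposition}\label{p:catA}
$\cat A\le c-1$.
\end{proposition}
\begin{proof}
We use a symmetric version of Singhof's covering of $SU(q)$~\cite{Si}. Choose unit complex numbers $\theta_1,\dots,\theta_q$ with distinct squares and with $\prod\theta_j\ne\pm1$. Let $Q_j\subset SU(q)$ be the open set of matrices having neither $\theta_j$ nor $-\theta_j$ as an eigenvalue. These sets are invariant under $-1$. They cover $SU(q)$, since a matrix outside all of them would have determinant $\pm\prod\theta_j$. A branch of the logarithm contracts $Q_j$ in $U(q)$, and therefore in its retract $SU(q)$.

The sets $Q_j$ determine a covering of $A$ by $q$ open sets. The affine charts of $\R P^{2q-3}$ determine a second covering, by $2q-2$ sets. The intersection of a member of the first with a member of the second has the form $Q_j\times\R^{2q-3}\subset SU(q)\times\R^{2q-3}$, so it is contractible in $A$. By Lemma~\ref{l:cover}, $\cat A\le(q-1)+(2q-3)=c-1$.
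\end{proof}

The next statement follows the approach of \cite{Dr15} to twisted products. We write $f$ also for the product map $A^N\to G^N$.

\begin{proposition}\label{p:lift}
There is an open covering $V_0,\dots,V_N$ of $A^N\times A^N$ with the following property. Given $(a,a')\in V_i$ and a path $\beta$ from $f(a)$ to $f(a')$, one can choose a path from $a$ to $a'$ covering $\beta$, continuously in $(a,a',\beta)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{l:cover} it suffices to treat $N=1$. Write $a=[g,v]$, and lift $\beta$ to a path $g(s)$ in $SU(q)$ starting at $g$. Then $a'=[g(1),v']$ for a unique $v'$. Let $V_0$ be given by $v'\ne\pm v$, and $V_1$ by $\langle v,v'\rangle\ne0$, where the inner product is real. These conditions depend only on $(a,a')$, and one of them always holds.

On $V_0$, and on the part of $V_1$ where $\langle v,v'\rangle>0$, let $v(s)$ be the shortest geodesic from $v$ to $v'$. On the rest of $V_1$, let $v(s)$ first follow $e^{i\pi s}v$ to $-v$, and then the shortest geodesic to $v'$. The path $[g(s),v(s)]$ does not change when $(g,v)$ is replaced with $(-g,-v)$, and it has the required properties.
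\end{proof}

The key step is a decomposition of the top class of $A$ into two cochains. Define $\delta\colon A\times G\to G$ by $\delta(a,g)=f(a)g^{-1}$. Its restriction to $A\times\{1\}$ is $f$.

\begin{lemma}\label{l:split}
There are cochains $z,z'\in\cC(f)$, with extensions $\tilde z,\tilde z'\in\cC(\delta)$, such that
\begin{enumerate}
\item[(a)] $z+z'$ is a cocycle representing a nonzero class in $H^*(A)$;
\item[(b)] $z\in F^{c}$ and $z'\in F^{c-1}$;
\item[(c)] $\tilde z\in F^{c-2}$ and $\tilde z'\in F^{c-1}$;
\item[(d)] the differentials of all four cochains lie in $F^{c-2+2q}$.
\end{enumerate}
Moreover, the class $1\times\omega_G\in H^*(A\times G)$ is divisible by $(\delta^*x)^2$.
\end{lemma}
\begin{proof}
By (C3) we can represent $x$ and $y$ by cocycles $x\in F^1$ and $y\in F^{q-2}$ in $\cC(\id_G)$, and choose $e\in F^1$ with $de=x^{2q}$. We use the same letters for their images in $\cC(f)$. Choose $\epsilon\in\cC(f)$ with $d\epsilon=x^{2q-2}$, and put
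\[
z=\epsilon\,x^{2q-1}y,\qquad z'=e\,x^{2q-3}y.
\]
Then (b) holds, and $dz=dz'=x^{4q-3}y\in F^{c-2+2q}$.

To prove (a), consider the mapping cone of $\cC(\id_G)\to\cC(f)$. It consists of pairs, with differential $(\alpha,\beta)\mapsto(d\alpha,f^*\alpha+d\beta)$. By (C1) its cohomology, as a right $H^*(G)$-module, is that of the pair formed by the disc bundle and the sphere bundle $A$. The cocycle $(x^{2q-2},\epsilon)$ has degree $2q-2$ and maps to a nonzero class in $H^*(G)$. Hence it represents the Thom class. By the Thom isomorphism, its product $(x^{4q-3}y,z)$ with $x^{2q-1}y$ is not a coboundary. Adding the coboundary of $(e\,x^{2q-3}y,0)$, we see that $(0,z+z')$ is not a coboundary. This proves (a).

We have $z+z'=\eta\,x^{2q-3}y$, where $\eta=e+\epsilon x^2$ is a cocycle. The restriction $\cC(\delta)\to\cC(f)$ is onto by (C2). It is also onto in cohomology, since $A$ is a retract of $A\times G$. Therefore $\eta$ extends to a cocycle $\tilde\eta\in\cC(\delta)$. Put
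\[
\tilde z'=\delta^*(e\,x^{2q-3}y),\qquad \tilde z=\tilde z'+\tilde\eta\,\delta^*(x^{2q-3}y).
\]
These cochains extend $z'$ and $z$ and satisfy (c). Both have differential $\delta^*(x^{4q-3}y)$, which gives (d).

Finally, in $H^*(A\times G)$ we have $1\times x=\delta^*x+f^*x\times1$. Since $f^*x^{2q-2}=0$, the binomial formula shows that $1\times x^{2q-1}$ is divisible by $(\delta^*x)^2$. Hence so is $1\times\omega_G$.
\end{proof}

\section{Proof of Theorem~\ref{th:1}}\label{s:1}

Given $r\ge1$, choose a power $q$ of $2$ with $2q\ge7r-3$, and put
\[
N=2r-1,\qquad m=N(q^2-q)+1,\qquad k_0=N(c+1)+m.
\]
Consider the closed manifolds
\[
W=A^N\times T^m,\qquad Z=G^N\times T^N,\qquad Y=T^{2N}=T^{4r-2}.
\]
Let $X$ be obtained from $W\sqcup Z$ by identifying $(a,1)\in W$ with $(f(a),1)\in Z$ for all $a\in A^N$. We write $[a,t]$ for the image of $(a,t)\in W$. The space $X$ is compact and metrizable. It is homotopy equivalent to the double mapping cylinder $X'$ of $W\leftarrow A^N\to Z$, which we may take to be a finite complex.

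We will show that $\cat X+\cat Y$ and $\TC X$ are at most $k_0$, whereas $\TC(X\vee Y)\ge k_0+r$. Since $\TC Y=\cat Y=2N\le k_0$, this proves Theorem~\ref{th:1}.

\begin{lemma}\label{l:catX}
$\cat X\le k_0-2N$.
\end{lemma}
\begin{proof}
Put $K=k_0-2N=N(c-1)+m$. By Proposition~\ref{p:catA}, $\cat W\le K$. So the $K$-th Ganea fibration of $X'$ has a section over $W$. Its fiber is the join of $K+1$ copies of $\Omega X'$, which is $(K-1)$-connected.

Since $\dim A=q^2+2q-4$, our choice of $m$ gives $K=\dim A^N+1$. Also $\dim Z=Nq^2\le\dim A^N$. Thus all cells of $X'$ outside $W$ have dimension at most $K$, and the section extends over $X'$. By the Schwarz theorem~\cite{Sch}, $\cat X'\le K$.
\end{proof}

\begin{lemma}\label{l:TCX}
$\TC X\le k_0$.
\end{lemma}
\begin{proof}
Define a continuous map $(\pi,\tau,t)\colon X\to G^N\times T^N\times T^m$ by
\[
[a,t]\mapsto(f(a),1,t),\qquad (g,\tau)\mapsto(g,\tau,1)\quad\text{for }(g,\tau)\in Z.
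\]
Note that $Z=t^{-1}(1)$ and $X\setminus Z=A^N\times(T^m\setminus\{1\})$. With $O$ as in Lemma~\ref{l:torus}, the space $X\times X$ is the union of the open sets
\[
B_1=\{(p,p')\mid t(p)\in O\text{ or }t(p')\in O\},\qquad B_2=(X\setminus Z)^2.
\]
We use three open coverings of $X\times X$.

The first has $Nc+1$ members, and on each of them a path $\beta$ in $G^N$ from $\pi(p)$ to $\pi(p')$ is chosen continuously. It exists because $\TC G^N=\cat G^N\le Nc$.

The second has $m+1$ members, and on each of them a path $\gamma$ from $t(p)$ to $t(p')$ is chosen as in Lemma~\ref{l:torus}.

For the third, apply Lemma~\ref{l:torus} to $T^N$. We obtain an open covering $U_0,\dots,U_N$ of $B_1$ and, on each $U_i$, a continuous choice of a path $\lambda$ from $\tau(p)$ to $\tau(p')$. This path is constant if $\tau(p)=\tau(p')=1$. Let $U'_0,\dots,U'_N$ be the covering of $B_2$ pulled back from that of Proposition~\ref{p:lift}. The third covering consists of the $N+1$ sets $U_i\cup U_i'$.

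Since $Nc+m+N=k_0$, by Lemma~\ref{l:cover} it is enough to construct an algorithm on an intersection of three sets, one from each covering. The path from $p$ to $p'$ will have three stages.

In the first stage, a point $p=[a,t]$ moves along $[a,\gamma(s)]$ for $0\le s\le\frac12$, and a point $p\in Z$ does not move. By Lemma~\ref{l:torus}(a) these rules agree when $t=1$. They are continuous because $(W\sqcup Z)^2\times[0,1]\to X^2\times[0,1]$ is a quotient map. In the same way, the third stage arrives at $p'=[a',t']$ along $[a',\gamma(s)]$ for $\frac12\le s\le1$, and is constant if $p'\in Z$.

It remains to define the second stage. On $U_i$ we have $\gamma(\frac12)=1$ by Lemma~\ref{l:torus}(b). So we have to join the points $(\pi(p),\tau(p))$ and $(\pi(p'),\tau(p'))$ of $Z$, and we use the path $(\beta,\lambda)$. On $U_i'$ the points $a,a'$ are determined by $p,p'$. We take the lift $\alpha$ of $\beta$ from $a$ to $a'$ provided by Proposition~\ref{p:lift}, and use the path $[\alpha(s),\gamma(\frac12)]$.

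On $U_i\cap U_i'$ we have $\gamma(\frac12)=1$ and $\tau(p)=\tau(p')=1$. Hence both rules give the path $(\beta(s),1)$ in $Z$, and together they define a continuous algorithm.
\end{proof}

\begin{lemma}\label{l:lower}
$\TC(X\vee Y)\ge k_0+r$.
\end{lemma}
\begin{proof}
Form the wedge at the unit elements of the groups $Z$ and $Y$. The map $(\pi,\tau,t)$ and the identity of $Y$ define a map
\[
\rho\colon X\vee Y\to\Gamma=G^N\times T^N\times T^m\times Y.
\]
The map $(p,p')\mapsto\rho(p)\rho(p')^{-1}$ is null-homotopic on every set that carries a motion planning algorithm. Therefore $\TC(X\vee Y)\ge\cat u$, where
\[
u\colon W\times(Z\vee Y)\to\Gamma,\qquad u((a,t),p')=\rho([a,t])\,\rho(p')^{-1}.
\]
We apply Lemma~\ref{l:criterion} with $L_1=Z$, $L_2=Y$ and $k+1=k_0+r$.

For $j=1,\dots,N$, the $j$-th component of $u_1$ is the composition of $\delta$ with the $j$-th projection $W\times Z\to A\times G$. The $j$-th components of $u_0$ and $u_2$ are the compositions of $f$ with the $j$-th projections to $A$. The $T^m$-component of $u$ is the projection.

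By Lemma~\ref{l:split}, each factor $G$ of $Z$ contributes two classes from $u_1^*H^1(\Gamma)$ to the product $1\times\omega_Z$. The torus $T^N$ contributes $N$ more. Similarly, $1\times\omega_Y$ is a product of $2N$ classes from $u_2^*H^1(\Gamma)$. By (C3) we can take $\nu_1=3N$ and $\nu_2=2N$. Then
\begin{equation}\label{eq:levels}
\begin{aligned}
k+1-\nu_1&=N(c-2)+m+r,\\
k+1-\nu_2&=N(c-1)+m+r.
\end{aligned}
\end{equation}
Since $2q\ge7r-3=3N+r$, we also have
\begin{equation}\label{eq:life}
N(c-2)+2q+m\ge k+1.
\end{equation}

Let $z_j,z_j'\in\cC(u_0)$ be the pull-backs of $z,z'$ from the $j$-th factor $A$. Let $w\in F^m\cC(u_0)$ be the pull-back of a cocycle in $F^m\cC(\id_{T^m})$ representing the top class of $T^m$. By Lemma~\ref{l:split}(a) and the K\"unneth formula, the cocycle
\[
(z_1+z_1')\cdots(z_N+z_N')\,w
\]
represents a nonzero class in $H^*(W)$. Expand it as a sum of $2^N$ monomials. Let $\zeta$ be one of them, and let $s$ be the number of its primed factors. We claim that $\zeta$ is $k$-negligible.

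Suppose that $s\ge r$. Extend $\zeta$ over $W\times Z$ by using the pull-backs of $\tilde z$ and $\tilde z'$ in place of $z_j$ and $z_j'$, and by pulling $w$ back from $T^m$. By Lemma~\ref{l:split}(c), the extension $\tilde\zeta$ has filtration at least $N(c-2)+s+m$. By \eqref{eq:levels} this is at least $k+1-\nu_1$.

Suppose that $s<r$, so that $N-s\ge r$. Extend $\zeta$ over $W\times Y$ by pulling back each factor from $A$ or from $T^m$. By Lemma~\ref{l:split}(b), the extension $\tilde\zeta$ has filtration at least $N(c-1)+(N-s)+m$. By \eqref{eq:levels} this is at least $k+1-\nu_2$.

In both cases the first $N$ factors of $\tilde\zeta$ lie in $F^{c-2}$ and have differentials in $F^{c-2+2q}$, while the last factor is a cocycle in $F^m$. The Leibniz rule and \eqref{eq:life} give $d\tilde\zeta\in F^{k+1}$. This proves the claim. By Lemma~\ref{l:criterion}, $\cat u\ge k+1=k_0+r$.
\end{proof}

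\section{Proof of Theorem~\ref{th:2}}\label{s:2}

Let $K\subset\R^l$ be a compact connected submanifold of codimension zero. After smoothing the corners,
\[
M=\partial(K\times D^2)=K\times S^1\cup\partial K\times D^2
\]
is a closed connected orientable manifold. The projection $\pi\colon M\to K$ has a section $i(p)=(p,1)$.

\begin{proposition}\label{p:thick}
$\cat M\le\cat K+1$ and $\TC M\le\TC K+2$.
\end{proposition}
\begin{proof}
Each of the sets $D^2\setminus\{1\}$ and $D^2\setminus\{-1\}$ can be contracted in $D^2$ to the point $1$ in such a way that points of $S^1$ stay in $S^1$. Applying these contractions to the second coordinate, we get a covering of $M$ by two open sets whose inclusions are homotopic to the restrictions of $i\pi$.

For the first inequality, apply Lemma~\ref{l:cover} to this covering and to the pull-back of a categorical covering of $K$. For the second, join $p$ to $i\pi(p)$, then to $i\pi(p')$ inside $i(K)$, and then to $p'$. The three parts of the path can be chosen continuously on open coverings of $M\times M$ with $2$, $\TC K+1$ and $2$ members. Now apply Lemma~\ref{l:cover} again.
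\end{proof}

Take $X$, $Y$ and $k_0$ from section~\ref{s:1}, with $r+2$ in place of $r$. Choose smooth regular neighborhoods $K_1\simeq X$ and $K_2\simeq Y$ in the same Euclidean space, and let $M_1,M_2$ be the corresponding closed manifolds. By Proposition~\ref{p:thick}, $\cat M_2\le4r+7$ and
\[
\max\{\TC M_1,\ \TC M_2,\ \cat M_1+\cat M_2\}\le k_0+2.
\]

Form the connected sum using balls disjoint from $i(K_1)$ and $i(K_2)$. Join these two subspaces by a path that crosses the neck once. The resulting composition
\[
K_1\cup[0,1]\cup K_2\longrightarrow M_1\#M_2\longrightarrow M_1\vee M_2\xrightarrow{\ \pi\vee\pi\ }K_1\vee K_2
\]
is the identity on $K_1$ and on $K_2$. It maps the interval to a path in $K_1$ followed by a path in $K_2$, so it is a homotopy equivalence. Hence both $M_1\#M_2$ and $M_1\vee M_2$ dominate $X\vee Y$. By Lemma~\ref{l:lower}, both have topological complexity at least $k_0+r+2$. This proves Theorem~\ref{th:2}.

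\section{Proof of Theorem~\ref{th:3}}\label{s:3}

\begin{proposition}
If $\cat Y\le\cat X$, then $\TC(X\vee Y)\le\TC X+\cat Y$.
\end{proposition}
\begin{proof}
Let $\pi\colon X\vee Y\to X$ be the retraction. Cover $Y$ by $\cat Y+1$ open sets contractible in $Y$, the first of which contains the base point and has a contraction fixing it; see \cite[Chapter 1]{CLOT}. Remove the base point from the other sets, and add $X$ to the first one. We obtain an open covering of $X\vee Y$ which has multiplicity one on $X$, and on each member of which the inclusion is homotopic to $\pi$. Next, cover $X\times X$ by $\TC X+1$ open domains of algorithms, only one of which contains $(*,*)$.

Join $p$ to $\pi(p)$, then to $\pi(p')$, and then to $p'$. This uses three coverings of $(X\vee Y)^2$. The sum in Lemma~\ref{l:cover} is at most $\TC X$ on $X\times X$. It is at most $\TC X+\cat Y$ on $X\times Y$ and $Y\times X$, and at most $2\cat Y$ on $Y\times Y$. Since $\cat Y\le\cat X\le\TC X$, the result follows.
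\end{proof}

\begin{proposition}
For closed manifolds $M_1,M_2$ of dimension $n\ge4$, we have $\TC(M_1\#M_2)\le\TC(M_1\vee M_2)+2$.
\end{proposition}
\begin{proof}
Put $M=M_1\#M_2$. Attaching an $n$-disc $D$ along the neck gives a space $V\simeq M_1\vee M_2$. Let $k=\TC V$. Then $M\times M$ has an open covering by $k+1$ sets, on each of which connecting paths in $V$ are chosen continuously.

We first use the Kolmogorov--Ostrand trick, as in \cite{Dr14}. A partition of unity maps $M\times M$ to a simplex in $\R^k$. Take $k+3$ fine cubical grids in $\R^k$ that are translates of each other and have no common hyperplanes. A point lies on at most $k$ of the grids. So the preimages $U_0,\dots,U_{k+2}$ of their complements cover every point of $M\times M$ at least three times. Each $U_i$ is a disjoint union of open subsets of the original sets. Hence it carries a continuous choice of connecting paths $s_i\colon U_i\times[0,1]\to V$.

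By approximation we may assume that $s_i$ is smooth on the preimage of the interior of $D$. For distinct $i,j,l$ the formula
\[
(b,t_1,t_2,t_3)\mapsto(s_i(b,t_1),s_j(b,t_2),s_l(b,t_3))
\]
defines a smooth map from an open subset of $M^2\times(0,1)^3$ to the interior of $D\times D\times D$. Its image has measure zero, because $2n+3<3n$. Therefore we can choose interior points $o_0,\dots,o_{k+2}$ of $D$ so that, for every $b$, the path $s_i(b,\cdot)$ meets $o_i$ for at most two indices $i$.

It follows that the open sets $\{b\in U_i\mid s_i(b,\cdot)\text{ misses }o_i\}$ still cover $M\times M$. Composing $s_i$ with a retraction $V\setminus\{o_i\}\to M$, we get motion planning algorithms for $M$ on these $k+3$ sets.
\end{proof}

\section{Examples}\label{s:ex}

\subsection*{A counterexample of dimension seven} Take $r=1$ and $q=2$. Then $N=1$, $c=m=3$ and $k_0=7$, while $G=SO(3)$ and $A=(SU(2)\times S^1)/\{\pm1\}=U(2)$. Thus
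\[
X=(U(2)\times T^3)\cup_{U(2)}(SO(3)\times S^1),\qquad Y=T^2.
\]
By section~\ref{s:1}, $\cat X\le5$, $\TC X\le7$ and $\TC(X\vee T^2)\ge8$.

The first two bounds are attained. The cocycle $(z+z')w$ lies in $F^5\cC(u_0)$ and represents a nonzero class, so $\cat X\ge\cat u_0\ge5$. The map $u_1$ sends $T^3\times Z$ homeomorphically onto $SO(3)\times T^4$, which has cup-length $7$, so $\TC X\ge\cat u_1\ge7$. The equality $\TC(X\vee T^2)=8$ follows from \eqref{eq:dim} below.

\subsection*{Sharpness of the dimension condition} The gluing argument of \cite{DS2} gives
\begin{equation}\label{eq:dim}
\TC(X\vee Y)\le\max\{\TC X,\ \TC Y,\ \cat(X\times Y),\ \dim(X\vee Y)+1\}.
\end{equation}
Indeed, let $k$ be the right hand side and let $V=X\vee Y$. The fiberwise join of $k+1$ copies of $V^{[0,1]}\to V\times V$ has a $(k-1)$-connected fiber, and it has a section over each of the four products. These products meet inside $V\times\{*\}\cup\{*\}\times V$, which has dimension less than $k$. Over this complex and its subcomplexes, sections exist and are unique up to vertical homotopy. So the four sections can be deformed to agree.

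Consequently, \eqref{eq:formula} holds whenever its right hand side is greater than $\dim(X\vee Y)$. In the example above the two numbers are both equal to $7$, and \eqref{eq:formula} fails.

\subsection*{Simply connected spaces} Our construction relies on the class $x\in H^1(G)$, so it does not settle the following question.

\begin{problem}
Does \eqref{eq:formula} fail for some simply connected complexes? If so, can the error be arbitrarily large?
\end{problem}

\end{document}
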